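\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\QE}{Q_{\rm E}}
\newcommand{\Obj}{\mathrm{Obj}}
\newcommand{\cD}{\mathcal{D}}

\title{Scores, Pools and Handicaps:\\ Optimal Allocation under Costly Misrepresentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner allocates resources to agents who can overstate their merit at a cost. She values both the merit of the recipients and the agents' utilities. For identical agents, \citet{LQ26} show that an optimal mechanism divides the types into three kinds of intervals, but they do not locate these intervals. We give necessary and sufficient conditions for optimality without symmetry, allowing different distributions, different costs and general supply constraints. Every optimal mechanism ranks agents by merit plus a bonus, and types who inflate their signals get no bonus. For identical agents we solve the problem in closed form for every distribution and every interior welfare weight. The symmetric optimum is unique, and each type's utility and effort are monotone in the weight. When costs differ, the three-region description fails and handicaps can replace lotteries. We also find the exact loss from efficient allocation in large contests under general misrepresentation technologies.
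\end{abstract}

\noindent{\small\textbf{\textit{JEL---}} D47, D61, D82}

\section{Introduction}

Grants, public housing and procurement contracts are awarded on evidence that applicants can embellish. The more the award responds to the evidence, the more is wasted on embellishment. A planner who counts this waste must decide how responsive to be, and to whom. Applicants often differ in this respect. An established firm may find it much cheaper than an entrant to dress up its record.

\citet{LQ26} model this problem with ex ante identical agents, identical items and a linear cost of inflating a signal. The planner puts weight $\alpha$ on matching efficiency and $1-\alpha$ on the agents' utilities. Their main theorem says that the optimum splits the types into \emph{no-tension} intervals (efficient allocation, no effort), \emph{no-effort} intervals (pooled allocation) and \emph{efficient} intervals (efficient allocation, positive effort). This is a necessary condition, and many suboptimal mechanisms satisfy it. It leaves open the number, order and position of the intervals, and it does not cover agents who differ.

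We first characterize all optimal mechanisms without symmetry (Theorem~\ref{thm:general}). Put $\beta=(1-\alpha)/\alpha$. Each agent has a nondecreasing \emph{score}, equal to his type plus a nonnegative bonus with mean $\beta$, and resources go to the highest scores. A type that nobody is tempted to imitate gets the bonus $\beta$. A type that exerts effort gets none. The scores solve a convex program, and one score profile supports every optimal mechanism.

We then solve the symmetric problem explicitly (Theorem~\ref{thm:formula}). A min--max formula gives each type's utility, and the allocation can be read off from it. The formula locates all the intervals, with no assumption on the shape of the distribution. It shows that raising the weight on utilities benefits every type, lowers every type's effort and enlarges the pooled set.

Li and Qiu ask whether randomization remains optimal under different misrepresentation technologies. We address both readings of this question. If technologies differ \emph{across agents}, the answer can be no. With two uniformly distributed agents, one item and marginal costs $\eta_1,\eta_2$, a deterministic handicap rule is optimal if and only if $\eta_1\eta_2\ge1$ (Theorem~\ref{thm:handicap}). If the \emph{common} technology is changed and resources are scarce, the answer is yes. A lottery among high signals approaches the first best, whereas efficient allocation dissipates all of the agents' surplus (Theorem~\ref{thm:large}).

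\subsection{Related Work}

The closest paper is \citet{LQ26}. We take from it the model, the convex relaxation of the incentive constraints used in its Lemma~3, and the formula \eqref{eq:psi} for utility given the allocation. \citet{LQ25} show that coordinating agents' signals is unnecessary for a broad class of preferences. In our setting this follows from a direct argument, which we include. \citet{PS23} study falsification-proof allocation to a continuum of agents, and \citet{PS24} study costly falsification by a single agent.

Ranking by adjusted types goes back to \citet{M81}, and appears without transfers in \citet{BDL14}. For costly verification, \citet{HL26} characterize optimal mechanisms by mean-preserving scores that minimize an expected maximum weight. Theorem~\ref{thm:general} has the same form as their result. Their incentive constraints reduce to one constant per agent. Ours bound the slope of utility, which adds a majorization constraint and a penalty to the dual. \citet{AKS26} derive optimal score allocations for asymmetric bidders when the objective depends pointwise on interim probabilities. Here a type's utility depends on the allocations of all lower types.

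Symmetric feasibility is a majorization constraint \citep{B91,KMS21}, and we measure its slack by the queueing formula of \citet{L52}. Min--max formulas and level-by-level arguments are classical in isotonic regression \citep{BBBB72,HQ03}. They require a loss that is separable across types, which ours is not. The main step in Theorem~\ref{thm:formula} is to show that the optimum can nevertheless be found one level at a time. The lottery in Theorem~\ref{thm:large} resembles the shortlists of \citet{MZ17}.

\section{Model}

There are $n$ agents with independent private types. Agent $i$'s type has a continuous, strictly increasing distribution function $F_i$ on $\Theta_i=[\lo_i,\hi_i]\subset\R_+$. The set of feasible allocations $X\subseteq[0,1]^n$ is nonempty, compact, convex and closed under lowering coordinates. The leading case is that of $k<n$ identical items, $X_k=\{x\in[0,1]^n:\sum_ix_i\le k\}$.

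Agent $i$ produces a signal $s\in\R_+$ and obtains $x_i-c_i(s,\theta_i)$, where
\begin{equation}\label{eq:cost}
c_i(s,\theta)=\big(h_i(s)-h_i(\theta)\big)^+
\end{equation}
and $h_i$ is continuous, strictly increasing and unbounded. Costs are \emph{linear} if $h_i(s)=\eta_is$.

\paragraph{Mechanisms.}
A mechanism is a game together with a Bayes--Nash equilibrium. In the game, agents may exchange messages with the principal, each agent produces one signal of his choice, and the principal selects an allocation. A \emph{contest} is a mechanism whose allocation depends only on the signals.

\paragraph{Interim approach.}
Let $y(\boldsymbol\theta)\in X$ be the expected allocation at the type profile $\boldsymbol\theta$. Let $Q_i(\theta_i)=\E[y_i\mid\theta_i]$, and let $U_i(\theta_i)$ be the interim utility. A type \emph{exerts effort} if $Q_i>U_i$. Fix $\alpha\in(0,1)$ and $\beta=(1-\alpha)/\alpha$. After division by $\alpha$, the principal's payoff is
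\[
\Obj=\sum_i\E\big[\theta_iQ_i(\theta_i)+\beta U_i(\theta_i)\big].
\]
We identify allocations that agree almost everywhere (a.e.) under the type distribution. Nondecreasing functions on $\Theta_i$ are taken to be right-continuous, and continuous at $\hi_i$.

\paragraph{Symmetric environment.}
The environment is \emph{symmetric} if $X=X_k$, $F_i=F$ and $h_i=h$ for all $i$. The efficient interim allocation is then
\[
\QE(\theta)=\sum_{j=0}^{k-1}\binom{n-1}{j}(1-F(\theta))^jF(\theta)^{n-1-j}.
\]
\citet{LQ26} study this environment with linear costs and a positive density.

\section{Optimal Mechanism}

\subsection{Incentive compatibility}

Call $U_i$ \emph{admissible} if both $U_i$ and $h_i-U_i$ are nondecreasing. Admissible functions are continuous. With linear costs, admissibility means $0\le U_i'\le\eta_i$.

\begin{lemma}\label{lem:ic}
In every mechanism, each $U_i$ is admissible and $U_i\le Q_i$. Conversely, let $y$ be an allocation rule with every $Q_i$ nondecreasing. Then
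\begin{equation}\label{eq:psi}
U_i(\theta)=\inf_{t\le\theta}\big\{Q_i(t)+h_i(\theta)-h_i(t)\big\}
\end{equation}
is the largest admissible function below $Q_i$. Some mechanism has allocation rule $y$ and these utilities, and some contest has the same interim outcome.
\end{lemma}

The principal's payoff is therefore at most the value of the linear program
\begin{equation}\label{P}\tag{$\mathcal P$}
\max\ \Obj\quad\text{subject to}\quad y(\boldsymbol\theta)\in X,\quad U_i\text{ admissible},\quad U_i\le Q_i\text{ a.e.}
\end{equation}

\subsection{Optimal contest}

\begin{definition}
A \emph{score} for agent $i$ is a nondecreasing function $\sigma_i$ on $\Theta_i$ with $\theta\le\sigma_i(\theta)\le\hi_i+\beta$ such that
\[
K_i(t):=\int_t^{\hi_i}\big(\theta+\beta-\sigma_i(\theta)\big)\dd F_i(\theta)\ge0\quad\text{for all }t,\qquad K_i(\lo_i)=0.
\]
\end{definition}

Thus the bonus $\sigma_i(\theta)-\theta$ is nonnegative, has mean $\beta$, and averages at most $\beta$ on every upper tail. Let $H(v)=\max_{x\in X}v\cdot x$, and define the convex functional
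\[
\cD(\sigma)=\E\,H\big(\sigma_1(\theta_1),\dots,\sigma_n(\theta_n)\big)+\sum_i\int_{\Theta_i}K_i\dd h_i .
\]

\begin{theorem}\label{thm:general}
For every $\alpha\in(0,1)$ the following hold.
\begin{enumerate}
\item[(i)] Optimal mechanisms exist, and their outcomes are exactly the solutions of \eqref{P}. Each has nondecreasing $Q_i$, has utilities \eqref{eq:psi}, and is interim equivalent to a contest.
\item[(ii)] The optimal payoff is the minimum of $\cD$ over score profiles, and this minimum is attained.
\item[(iii)] Let $(y,U)$ be feasible in \eqref{P} and let $\sigma$ be a score profile. Then $(y,U)$ is optimal and $\sigma$ minimizes $\cD$ if and only if
\begin{enumerate}
\item[\rm(C1)] $y(\boldsymbol\theta)$ maximizes $\sum_i\sigma_i(\theta_i)x_i$ over $x\in X$, almost surely;
\item[\rm(C2)] $\sigma_i(\theta)=\theta$ for a.e.\ type $\theta$ of agent $i$ that exerts effort;
\item[\rm(C3)] $h_i-U_i$ is constant on every interval on which $K_i>0$.
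\end{enumerate}
\end{enumerate}
\end{theorem}

To interpret the bonus, give one type a little more allocation. If he exerts effort, the increment is dissipated, and the principal values it only at his merit $\theta$. If no incentive constraint binds, he keeps it, and its value is $\theta+\beta$. In the remaining case it also makes him less eager to imitate higher types, whose effort can then be reduced. The function $K_i$ is the shadow price of these upward constraints.

\begin{corollary}\label{cor:structure}
Fix an optimal mechanism and a minimizer $\sigma$ of $\cD$. For each agent $i$:
\begin{enumerate}
\item[(a)] On any open interval where $\sigma_i$ is constant, $K_i>0$, $Q_i=U_i$, and $h_i-U_i$ is constant.
\item[(b)] If $K_i(t)=0$ and $t<\hi_i$, then $\sigma_i(t)\ge t+\beta$, and no type in $[t,t+\beta)$ exerts effort. Moreover, $\sigma_i(\theta)=\theta+\beta$ a.e.\ on $\{K_i=0\}$.
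\item[(c)] If a type $\theta<\hi_i$ exerts effort, there is $t\in[\lo_i,\theta-\beta]$ such that $h_i-U_i$ is constant on $[t,\theta]$ and no type in $[t,t+\beta)$ exerts effort.
\end{enumerate}
\end{corollary}

Table~\ref{tab} lists the three regions that result. They are defined by scores, and with asymmetric agents the allocation need not be efficient in any of them. Part (c) restricts their order: effort begins only after an effortless stretch of length at least $\beta$ on which the upward constraints bind.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
region & shadow price & score & utility & effort\\ \hline
no-tension & $K_i=0$ & $\theta+\beta$ & $U_i=Q_i$ & none\\ \hline
no-effort & $K_i>0$ & $>\theta$ & $\mathrm dU_i=\mathrm dh_i$ & none\\ \hline
zero-bonus & $K_i>0$ & $\theta$ & $\mathrm dU_i=\mathrm dh_i$ & possible\\ \hline
\end{tabular}
\caption{The regions of agent $i$'s type space, up to null sets.}\label{tab}
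\end{table}

The proof is in Appendix~\ref{app:general}. A minimax argument yields nearly optimal multipliers for the constraints $U_i\le Q_i$. Two rearrangements turn any such multipliers into scores without raising the dual objective. Scores form a compact set, so the dual is attained without smoothness assumptions.

\subsection{Symmetric mechanism}

In the symmetric environment the optimum can be written down. For a continuous function $V$ on $\Theta$, define its \emph{backlog} by
\[
D[V](t)=\max_{s\in[\lo,t]}\int_s^t(V-\QE)\dd F .
\]
This is the least allocation that types up to $t$ must borrow from higher types if each is to receive at least $V$. For $w\in\R$, let
\[
r_w(\theta)=\min\{t\in[\theta,\hi]:D[h+w](t)=0\},\qquad\min\emptyset=+\infty,
\]
be the first type at or above $\theta$ at which the backlog of $h+w$ is cleared. It is nondecreasing in $\theta$ and in $w$. Finally, for $\lo\le a<z\le\hi$, let
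\[
m(a,z)=\sup\big\{w:\ \E[\,r_w(\theta)-\theta\mid a<\theta<z\,]\le\beta\big\}.
\]
These objects depend only on the primitives.

\begin{theorem}\label{thm:formula}
In the symmetric environment, for every $\alpha\in(0,1)$, there is exactly one optimal interim outcome $(Q,U)$ that is the same for all agents. For $\theta\in(\lo,\hi)$,
\[
U(\theta)=h(\theta)+\inf_{a<\theta}\ \sup_{z>\theta}\ m(a,z),
\]
and almost everywhere
\[
Q(\theta)=\begin{cases}U(\theta)&\text{if }D[U](\theta)>0,\\ \QE(\theta)&\text{if }D[U](\theta)=0.\end{cases}
\]
On each component of $\{D[U]>0\}$, the function $h-U$ is constant and $\int(Q-\QE)\dd F=0$. Averaging any optimal interim outcome over the agents gives $(Q,U)$.
\end{theorem}

We call the components of $\{D[U]>0\}$ \emph{pools}. Outside the pools the allocation is efficient, and by Corollary~\ref{cor:structure}(c) the upward constraints bind wherever there is effort. This recovers the three regions of \citet[Theorem~1]{LQ26} and says where they are.

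The formula expresses a marginal calculation. Suppose $U=h+w$ on a block of types, and raise $w$. The extra allocation for a pooled type $\theta$ is ultimately taken from type $r_w(\theta)$, at an efficiency loss of $r_w(\theta)-\theta$. Every type in the block gains utility, which is worth $\beta$. The level $m(a,z)$ balances the two effects, and the min--max selects the block.

For example, take two agents uniform on $[0,1]$, one item and a common linear cost $\eta<1$. For $\tau=2w/(1-\eta)\in[0,1]$ we have $r_w(\theta)=\max\{\theta,\tau\}$, and larger $w$ give $r_w=\infty$ on $(0,1]$. The min--max is attained at $(a,z)=(0,1)$. Hence the only pool is $(0,\tau)$ with $\tau=\min\{1,\sqrt{2\beta}\}$, and $U(\theta)=\eta\theta+(1-\eta)\tau/2$.

Uniqueness does not extend to asymmetric mechanisms. In the example let $\beta\ge1/2$. Allocate efficiently with probability $\eta$, and otherwise by a coin with any fixed bias. With $U_i=Q_i$ and $\sigma_i\equiv1/2+\beta$, conditions (C1)--(C3) hold whatever the bias. Lemma~3 of \citet{LQ26} should therefore be read as asserting that some optimum is symmetric.

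\begin{corollary}\label{cor:statics}
Consider the symmetric optimum.
\begin{enumerate}
\item[(a)] As $\alpha$ falls, every type's utility weakly rises, the union of the pools weakly grows, and a.e.\ type's effort cost weakly falls.
\item[(b)] If $\QE-h$ is nonincreasing, then $Q=U=\QE$. Otherwise there is a pool, unless $\QE-h$ is constant on an interval of length $\beta$.
\end{enumerate}
\end{corollary}

Apart from that exception, efficient allocation is thus optimal only when it induces no effort, however small the weight on utilities.

\subsection{Heterogeneous costs}

Identical agents can be made less responsive to their signals only by coarsening the ranking. When agents differ, the principal can also tilt it. With two agents on $[0,1]$ and one item, a \emph{handicap rule} is given by a nondecreasing $\varphi:[0,1]\to[0,1]$. Agent 1 wins if $\theta_2<\varphi(\theta_1)$, and agent 2 wins otherwise.

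\begin{theorem}\label{thm:handicap}
Let $X=X_k$ and let costs be linear.
\begin{enumerate}
\item[(i)] Suppose each $F_i$ has a density bounded by $\bar f_i$, and $\sum_i\bar f_i/(\bar f_i+\eta_i)<1$. Then the optimal allocation rule is unique and deterministic. It selects the $k$ highest of $n$ strictly increasing scores.
\item[(ii)] Let $n=2$ and $k=1$, with types uniform on $[0,1]$. Some handicap rule is optimal if and only if $\eta_1\eta_2\ge1$. If $\eta_1<1$ and $\eta_1\eta_2\ge1$, the unique optimal rule is the handicap rule
\[
\varphi(\theta)=\max\{\eta_1\theta+w,\ \theta-\beta\},
\]
where $w>0$ solves $\int_0^1\varphi=1/2$. Its utilities are $U_1(\theta)=\eta_1\theta+w$ and $U_2=Q_2$.
\end{enumerate}
\end{theorem}

In (ii) the condition of (i) reads $\eta_1\eta_2>1$, so the constant $1$ in (i) cannot be increased.

The explicit rule also shows that the three-region theorem is false without symmetry, even when the distributions are identical. Agent 2's types below $w$ have $U_2'<\eta_2$, yet they never win. If $\beta<(1-\eta_1)/2$, agent 1's highest types exert effort, yet they win with probability $\theta-\beta$ instead of $\theta$. Neither group lies in any of the three regions of \citet{LQ26}.

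\section{Large Contests}\label{sec:large}

Now fix $F$ and $k$, let $X=X_k$, and let $n$ grow. We allow any common \emph{technology}. By this we mean a continuous cost $c(s,\theta)\ge0$ that is nondecreasing in $s$, nonincreasing in $\theta$, zero exactly when $s\le\theta$, and at least $1$ at some $(s,\hi)$. Examples are \eqref{eq:cost} and all positive powers of $(s-\theta)^+$.

\begin{theorem}\label{thm:large}
\begin{enumerate}
\item[(i)] For every technology, the supremum of $\Obj$ over mechanisms converges to $k(\hi+\beta)$. Along any sequence of mechanisms that allocate efficiently, $\Obj$ converges to $k\hi$.
\item[(ii)] For costs of the form \eqref{eq:cost}, no type exerts effort in the symmetric optimum once $n$ is large enough.
\end{enumerate}
\end{theorem}

The ratio of the optimal payoff to the efficient one thus tends to exactly $(\hi+\beta)/\hi$. For $k=1$ and linear costs, the proof of Theorem~3 in \citet{LQ26} gives the asymptotic lower bound $(\hi+\beta)/(\hi+(1-1/e)\beta)$. Part (ii) shows that the efficient region in their Proposition~1 is eventually empty.

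In Theorem~\ref{thm:formula}, almost every type either receives the efficient allocation or exerts no effort. This dichotomy does not extend to all technologies.

\begin{proposition}\label{prop:quad}
Let $k=1$, let $F$ be uniform on $[0,1]$, and let $c(s,\theta)=((s-\theta)^+)^2$. Consider symmetric mechanisms in which a.e.\ type has $Q=\QE$ or $Q=U$. Their payoffs are at most $\max\{1,\tfrac12+\beta\}+o(1)$, whereas the optimal payoff tends to $1+\beta$.
\end{proposition}

\section{Conclusions}

For costs of the form \eqref{eq:cost}, optimal allocation under misrepresentation is allocation by scores. The solution is explicit when agents are identical. In general the scores come from a convex program, and we do not have a formula for them. For costs that are strictly convex in the size of the misrepresentation, we have found the large-market value and shown that the three-region structure can fail. We have not characterized the optimal mechanism for such costs at finite $n$.

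\appendix

\section{Proof of Theorem~\ref{thm:general}}\label{app:general}

We drop the index $i$ when discussing a single agent. We use the following fact repeatedly. If $t\mapsto\int_t^{\hi}g\dd F$ vanishes on a set, then $g=0$ a.e.\ on that set. This is Lebesgue's differentiation theorem in the variable $u=F(t)$.

\subsection{Proof of Lemma~\ref{lem:ic}}

For $\theta<\theta'$ and any $s$ we have $0\le c(s,\theta)-c(s,\theta')\le h(\theta')-h(\theta)$. Each type can play the other's strategy, so $0\le U(\theta')-U(\theta)\le h(\theta')-h(\theta)$. Costs are nonnegative, so $U\le Q$.

Conversely, define $U$ by \eqref{eq:psi}. Then $0\le U\le Q$. The function $U-h$ is the running infimum of $Q-h$, so it is nonincreasing. For $\theta<\theta'$, split the infimum that defines $U(\theta')$ at $t=\theta$. This gives
\begin{equation}\label{eq:down}
U(\theta')\ge\min\{U(\theta)+h(\theta')-h(\theta),\ Q(\theta)\}\ge U(\theta).
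\end{equation}
Hence $U$ is admissible. If $V$ is admissible and $V\le Q$ a.e., then $V\le Q$ everywhere by one-sided continuity. Thus $V(\theta)\le Q(t)+h(\theta)-h(t)$ for $t\le\theta$, and $V\le U$.

The identity $\E[y_i\mid\theta_i]=Q_i(\theta_i)$ may fail on a null set $N_i$. If exactly one agent $i$ has $\theta_i\in N_i$, give him $Q_i(\theta_i)$ and the others nothing. If several do, allocate nothing. This is feasible because $X$ is closed and downward closed, and it makes the identity hold for every type.

Ask an agent who reports $\theta$ to produce the signal $s(\theta)$ defined by
\[
h(s(\theta))=Q(\theta)+h(\theta)-U(\theta).
\]
Apply $y$ to the reports if all comply, and allocate nothing otherwise. A type $\theta'$ who reports $\theta$ and complies obtains $\min\{Q(\theta),U(\theta)+h(\theta')-h(\theta)\}$. This equals $U(\theta')$ when $\theta=\theta'$. It is at most $U(\theta')$ when $\theta<\theta'$ by \eqref{eq:down}, and when $\theta>\theta'$ by admissibility. Noncompliance yields at most $0$. So truthful reporting and compliance form an equilibrium.

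Both $Q$ and $h-U$ are nondecreasing. Hence the types who send a given signal form an interval on which $Q$ is constant. The principal can therefore dispense with reports, draw each agent's type from its conditional distribution given his signal, and apply $y$ to the draws. She allocates nothing if some signal is off path. This contest has the same interim outcome. \qed

\subsection{Duality}

Let $b$ be bounded and measurable with $\E b=\beta$, and put $K(t)=\int_t^{\hi}(\beta-b)\dd F$. For admissible $U$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\E[(\beta-b)U]=\int K\dd U .
\end{equation}
Apply this to $b_i=\sigma_i-\theta_i$, and write $\theta Q+\beta U=\sigma Q-b(Q-U)+(\beta-b)U$. For every feasible $(y,U)$ and every score profile,
\begin{equation}\label{eq:gap}
\cD(\sigma)-\Obj=\E[H(\sigma)-\sigma\cdot y]+\sum_i\E[b_i(Q_i-U_i)]+\sum_i\int K_i\dd(h_i-U_i).
\end{equation}
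The three terms are nonnegative. They vanish exactly when (C1), (C2) and (C3) hold, respectively.

\begin{lemma}\label{lem:dual}
The maximum in \eqref{P} and the minimum of $\cD$ are attained and are equal.
\end{lemma}

\begin{proof}
\emph{Step 1: minimax.} Let $\mathcal A$ be the set of pairs $(y,U)$ with $y$ taking values in $X$, each $U_i$ admissible, and $U_i(\lo_i)=0$. Give $y$ the weak topology of $L^2$ and $U$ the uniform topology. Then $\mathcal A$ is convex and compact, by weak compactness and the Arzel\`a--Ascoli theorem. Let $\mathcal B$ be the convex set of profiles of functions $b_i\in L^\infty(F_i)$ with $b_i\ge0$ and $\E b_i=\beta$. Define
\[
L(y,U;b)=\sum_i\E\big[(\theta_i+b_i)Q_i+(\beta-b_i)U_i\big].
\]
We use the following case of the theorem of \citet{S58}. If a function on the product of a compact convex set $\mathcal A$ and a convex set $\mathcal B$ is affine and continuous in each argument, then $\max_{\mathcal A}\inf_{\mathcal B}=\inf_{\mathcal B}\max_{\mathcal A}$.

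The infimum of $L$ over $\mathcal B$ equals $\Obj$ evaluated at $y$ and the utilities $U_i+\operatorname{ess\,inf}(Q_i-U_i)$. These are the highest translates of the $U_i$ that are feasible. Hence \eqref{P} has a solution, and its value is $v^*=\max\inf L$.

Next fix $b$. Admissibility means $0\le\mathrm dU_i\le\mathrm dh_i$. Maximizing pointwise in $y$ and using \eqref{eq:fubini}, we get
\begin{equation}\label{eq:rawdual}
\max_{\mathcal A}L=\E\,H(\theta_1+b_1,\dots,\theta_n+b_n)+\sum_i\int K_i^+\dd h_i .
\end{equation}
So the infimum of \eqref{eq:rawdual} over $\mathcal B$ is $v^*$.

\emph{Step 2: from multipliers to scores.} We modify one agent at a time without raising \eqref{eq:rawdual}. Let $\sigma^*$ be the nondecreasing function of $\theta$ with the same distribution as $\theta+b(\theta)$. Since $b\ge0$, comparing quantiles gives $\sigma^*(\theta)\ge\theta$. Replace $\theta+b$ by $\sigma^*$. By independence, $\E H$ is unchanged. Upper-tail integrals weakly increase under this rearrangement, so the new function $K^*$ satisfies $K^*\le K$.

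Now define the concave functions
\[
A(u)=\int_u^1\sigma^*(F^{-1}(p))\dd p,\qquad B(u)=\int_u^1(F^{-1}(p)+\beta)\dd p .
\]
They agree at $0$ and $1$, and $K^*=(B-A)\circ F$. The function $\min\{A,B\}$ is concave, so it equals $\int_u^1\sigma(F^{-1}(p))\dd p$ for a nondecreasing $\sigma$. Almost everywhere, $\sigma(\theta)$ is either $\sigma^*(\theta)$ or $\theta+\beta$, and hence $\sigma(\theta)\ge\theta$. The function $K$ associated with $\sigma$ is $(K^*)^+$. Also $\sigma(t)\le\E[\sigma\mid\theta>t]\le\hi+\beta$. Thus $\sigma$ is a score.

The nondecreasing functions $\sigma$ and $\sigma^*$ have equal means, and $\sigma$ has the smaller upper-tail integrals. By the majorization inequality \citep{HLP52}, $\E g(\sigma)\le\E g(\sigma^*)$ for every convex $g$. Since $H$ is convex in each coordinate and types are independent, $\E H$ does not rise. The penalty $\int(K^*)^+\dd h$ is unchanged.

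It follows that $\inf\cD\le v^*$. The reverse inequality is \eqref{eq:gap}.

\emph{Step 3: attainment.} Scores are monotone and uniformly bounded. By Helly's selection theorem, a minimizing sequence has a subsequence that converges a.e. By dominated convergence, the limit is a score profile and attains the infimum.
\end{proof}

\subsection{Characterization of the optimal mechanism}

Part (iii) follows from \eqref{eq:gap} and Lemma~\ref{lem:dual}. For (i) and (ii), it remains to implement an arbitrary solution $(y,U)$ of \eqref{P}. Fix a minimizer $\sigma$, so that (C1)--(C3) hold.

Suppose $\sigma_i$ equals a constant $\lambda$ on an open interval $I$. Then $\sigma_i(\theta)>\theta$ on $I$, so $Q_i=U_i$ a.e.\ on $I$ by (C2). As a function of $F_i(t)$, the function $K_i$ has derivative $\lambda-\beta-t$ on $I$, so it is strictly concave there. Being nonnegative, it is positive on $I$. By (C3), $h_i-U_i$ is constant on $I$. This proves Corollary~\ref{cor:structure}(a).

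Let $\Gamma_i(\lambda)=\E H(\lambda,\sigma_{-i}(\theta_{-i}))$, which is convex. By (C1), $y(\boldsymbol\theta)$ is almost surely a subgradient of $H$ at the realized scores. Hence $Q_i(\theta)$ is a subgradient of $\Gamma_i$ at $\sigma_i(\theta)$ for a.e.\ $\theta$. Outside a null set, $\sigma_i(\theta)<\sigma_i(\theta')$ therefore implies $Q_i(\theta)\le Q_i(\theta')$. On each of the countably many intervals where $\sigma_i$ is constant, $Q_i=U_i$ is nondecreasing. So $Q_i$ agrees a.e.\ with a nondecreasing function.

By optimality, $U_i$ is the largest admissible function below $Q_i$, which is \eqref{eq:psi}. Lemma~\ref{lem:ic} now implements $(y,U)$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
Part (a) was proved above. For (b), let $K(t)=0$ and $t'>t$. Then
\[
\int_t^{t'}(\sigma-\theta-\beta)\dd F=K(t')\ge0,
\]
so $\sigma(t')\ge t+\beta$. Let $t'\downarrow t$ to get $\sigma(t)\ge t+\beta$. Hence $\sigma(\theta)>\theta$ on $[t,t+\beta)$, and (C2) with one-sided continuity gives $Q=U$ there. The last claim in (b) is the differentiation fact.

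For (c), $Q>U$ on a right neighborhood of $\theta$, so $\sigma(\theta)=\theta$ by (C2) and right-continuity. Let $t$ be the largest zero of $K$ in $[\lo,\theta]$. By (b), $t+\beta\le\sigma(t)\le\theta$, and there is no effort on $[t,t+\beta)$. Since $K>0$ on $(t,\theta]$, (C3) completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:formula}}

Averaging a solution of \eqref{P} over permutations of the agents gives a symmetric solution. Its interim outcome is the average of the original ones. Likewise, the convex functional $\cD$ has a symmetric minimizer. Fix any symmetric optimum $(Q,U)$ and a common optimal score $\sigma$, with its function $K$. It suffices to show that $(Q,U)$ is given by the stated formulas. Put
\[
W=U-h,\qquad D(t)=\int_{\lo}^t(Q-\QE)\dd F .
\]
The function $W$ is continuous and nonincreasing.

\paragraph{Step 1: the pools.}
Scores are positive by Corollary~\ref{cor:structure}(b), so all items are allocated and $D(\hi)=0$. If $N_t$ is the number of agents with types above $t$, then
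\[
nD(t)=n\int_t^{\hi}(\QE-Q)\dd F=\E\Big[\min\{k,N_t\}-\sum_{j:\theta_j>t}y_j\Big]\ge0 .
\]
Suppose $\sigma$ is not constant on any neighborhood of an interior point $t$. Then all types above $t$ outscore all types below $t$, and (C1) gives $D(t)=0$. So $\sigma$ is constant on each component of $\{D>0\}$. By Corollary~\ref{cor:structure}(a), on such a component $Q=U$, $W$ is constant and $K>0$. In particular,
\begin{equation}\label{eq:KD}
K(t)=0\quad\Longrightarrow\quad D(t)=0 .
\end{equation}

On $\{D=0\}$ we have $Q=\QE$ a.e. For $s\le t$,
\[
D(t)\ge D(t)-D(s)\ge\int_s^t(U-\QE)\dd F,
\]
with equality when $s$ is the largest zero of $D$ in $[\lo,t]$. Hence $D=D[U]$. This proves everything except the formula for $U$.

\paragraph{Step 2: if $K(t)=0$ and $W>w$ on $[\lo,t)$, then $r_w\le\sigma$ on $[\lo,t)$.}
Let $\theta<t$, and let $r$ be the first zero of $D$ at or above $\theta$. By \eqref{eq:KD}, $r\le t$. Since $h+w\le U$ on $[\lo,t]$, we have $D[h+w](r)\le D[U](r)=0$. So $r_w(\theta)\le r$. If $r=\theta$, then $r\le\sigma(\theta)$. Otherwise $\sigma$ is constant on $[\theta,r)$ and lies above the identity, so again $r\le\sigma(\theta)$.

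\paragraph{Step 3: if $K(t)=0$ and $W<w$ on $(t,\hi]$, then $r_w\ge\sigma$ a.e.\ on $(t,\hi]$, strictly where $r_w(\theta)>\theta$.}
Let $\theta>t$ and $r=r_w(\theta)$. We may assume $r<\infty$. Then
\begin{equation}\label{eq:clear}
\int_s^r(\QE-h-w)\dd F\ge0\qquad\text{for all }s\le r .
\end{equation}
Let $l$ be the largest zero of $D$ in $[t,\theta]$, which exists by \eqref{eq:KD}. By Step 1, $Q=U$ on $(l,\theta)$. If $l<r$, then \eqref{eq:clear} gives
\begin{equation}\label{eq:effort}
\int_\theta^r(Q-U)\dd F=\int_l^r(Q-U)\dd F=D(r)+\int_l^r(\QE-U)\dd F\ge\int_l^r(w-W)\dd F>0 .
\end{equation}

Suppose $r>\theta$. By \eqref{eq:effort} and (C2), some $\theta'\in(\theta,r)$ has $\sigma(\theta')=\theta'$. Therefore $\sigma(\theta)\le\theta'<r$.

Suppose $r=\theta$. Then \eqref{eq:effort} is impossible, so $l=\theta$ and $D(\theta)=0$. Letting $s\uparrow\theta$ in \eqref{eq:clear} gives $\QE(\theta)\ge h(\theta)+w>U(\theta)$. Almost every such $\theta$ has $Q(\theta)=\QE(\theta)>U(\theta)$, and hence $\sigma(\theta)=\theta=r$ by (C2).

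\paragraph{Step 4: the formula.}
Fix $\theta_0\in(\lo,\hi)$. First let $w<W(\theta_0)$ and $t=\sup\{\theta:W(\theta)>w\}>\theta_0$. Either $t=\hi$ or $W$ is not locally constant at $t$. In both cases $K(t)=0$, using (C3) in the second. By Step 2, for every $a<\theta_0$,
\[
\int_a^t(r_w-\theta-\beta)\dd F\le\int_a^t(\sigma-\theta-\beta)\dd F=-K(a)\le0 .
\]
So $m(a,t)\ge w$ for every $a<\theta_0$, and $\inf_a\sup_zm(a,z)\ge w$.

Next let $w>W(\theta_0)$ and $t=\inf\{\theta:W(\theta)<w\}<\theta_0$. Either $t=\lo$ or $W$ is not locally constant at $t$, so again $K(t)=0$. By Step 3, for every $z>\theta_0$,
\[
\int_t^z(r_w-\theta-\beta)\dd F\ge\int_t^z(\sigma-\theta-\beta)\dd F=K(z)\ge0 .
\]
If the left side were zero, then $r_w=\sigma$ a.e.\ on $(t,z)$. The strict part of Step 3 would force $r_w(\theta)=\theta$ a.e.\ there, which makes the left side negative. So the left side is positive. Since $r_w$ is nondecreasing in $w$, we get $m(t,z)\le w$ for every $z>\theta_0$. Thus $\inf_a\sup_zm(a,z)\le w$.

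Letting $w$ tend to $W(\theta_0)$ from each side proves the formula. \qed

\begin{proof}[Proof of Corollary~\ref{cor:statics}]
(a) The function $r_w$ does not depend on $\beta$. So $m$, then $U$, and then $D[U]$ are nondecreasing in $\beta$. The effort cost is $0$ in the pools and $\QE-U\ge0$ a.e.\ outside them, so it is nonincreasing in $\beta$.

(b) If $\QE-h$ is nonincreasing, then $\QE$ is admissible, and $Q=U=\QE$ maximizes both terms of the objective. Otherwise, suppose there is no pool. Then $Q=\QE\ne U$, so some type below $\hi$ exerts effort. By Corollary~\ref{cor:structure}(c), $\QE-h=U-h$ is constant on an interval of length $\beta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:handicap}}

\paragraph{Part (i).}
Fix an optimum and a minimizer $\sigma$. Suppose some score takes the value $\lambda$ on a nondegenerate interval. Let $I_i=\{\sigma_i=\lambda\}$, let $\mu_i$ be its probability, and let $M=\sum_i\mu_i>0$.

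By Corollary~\ref{cor:structure}(a), $Q_i$ has slope $\eta_i$ on the interior of $I_i$. Scores are positive. So by (C1), the allocation of a type in $I_i$ is determined by his rivals' scores unless one of them equals $\lambda$. That event has probability at most $M-\mu_i$. Therefore
\[
\eta_i\mu_i/\bar f_i\le\eta_i|I_i|\le M-\mu_i,\qquad\text{so}\qquad\mu_i\le M\bar f_i/(\bar f_i+\eta_i).
\]
Summing over $i$ gives $M<M$, a contradiction. Thus all scores are strictly increasing, ties have probability zero, and (C1) determines the allocation in every optimal mechanism.

\paragraph{Part (ii), sufficiency.}
If $\eta_1,\eta_2\ge1$, efficient allocation induces no effort and is optimal. Otherwise we may assume $\eta_1<1$ and $\eta_2\ge1/\eta_1$. The equation for $w$ has a solution by continuity. The function $\varphi(\theta)-\theta$ is continuous, nonincreasing and not identically zero, and it has mean zero. Hence $w=\varphi(0)>0$ and $\varphi(1)<1$.

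Put $\sigma_1=\varphi+\beta$ and $\sigma_2(\theta)=\theta+\beta$. Agent 1's bonus is nonnegative and nonincreasing with mean $\beta$, so $\sigma_1$ is a score. So is $\sigma_2$, with $K_2\equiv0$. The handicap rule satisfies (C1).

We have $Q_1=\varphi\ge U_1$, and $h_1-U_1$ is constant. Where $Q_1>U_1$, we have $\varphi(\theta)=\theta-\beta$ and so $\sigma_1(\theta)=\theta$. The slope of $\varphi$ is at least $\eta_1$, so the slope of $Q_2$ is at most $1/\eta_1\le\eta_2$, and $U_2=Q_2$ is admissible. Thus (C2) and (C3) hold and the rule is optimal. It is unique because these scores tie with probability zero.

\paragraph{Part (ii), necessity.}
Let a handicap rule $\varphi$ be optimal. Then $Q_1=\varphi$ and $Q_2(z)=\Pr[\varphi(\theta_1)\le z]$. Put $p=\varphi(0)$ and $t=\Pr[\varphi(\theta_1)=p]$. The function $Q_1$ is constant on $[0,t)$, and $Q_2$ is constant on $[0,p)$. By \eqref{eq:psi}, the same holds for $U_1$ and $U_2$. So (C3) forces $K_1=0$ on $[0,t]$ and $K_2=0$ on $[0,p]$. By Corollary~\ref{cor:structure}(b), $Q_1=U_1$ is $\eta_1$-Lipschitz on the types below $t+\beta$, and $Q_2=U_2$ is $\eta_2$-Lipschitz on the types below $p+\beta$.

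Suppose $t=1$. If $0<p<1$, then $Q_2$ jumps at $p$, which is impossible. If $p\in\{0,1\}$, one agent always wins and both utilities are constant. Then $K_1=K_2=0$ and both scores equal $\theta+\beta$, which contradicts (C1).

Hence $t<1$, and so $p<1$ and $Q_2(p)=t$. For $\theta$ slightly above $t$,
\[
\theta-t\le Q_2(\varphi(\theta))-Q_2(p)\le\eta_2(\varphi(\theta)-p)\le\eta_1\eta_2(\theta-t).
\]
Therefore $\eta_1\eta_2\ge1$. \qed

\section{Proofs for Section~\ref{sec:large}}

Under any technology, $U_i$ is nondecreasing by imitation. Also $0\le U_i\le Q_i$, because the zero signal is free.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
(i) Clearly $\Obj\le k(\hi+\beta)$. Fix $t<\hi$. Consider a uniform lottery of the items among the agents whose signal reaches a threshold $s_n$. Let $p_n>0$ be an entrant's chance of winning when each rival enters exactly if his type is at least $t$. Then $np_n\le k/(1-F(t))$, so $p_n\to0$.

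Choose $s_n$ with $c(s_n,t)=p_n$. Then $s_n\to t$, and it is an equilibrium for exactly the types at least $t$ to enter, with signal $s_n$. Only types in $[t,s_n)$ bear a cost, and each bears at most $p_n$. The total expected cost is thus at most $np_n(F(s_n)-F(t))\to0$. With probability tending to one, all items go to types at least $t$. Hence $\liminf\Obj\ge k(t+\beta)$. Now let $t\uparrow\hi$.

Next suppose the allocation is efficient. Matching efficiency tends to $k\hi$, so we must show that total utility tends to zero. The function $\min\{c,1\}$ is uniformly continuous. Let $\omega$ be its modulus of continuity in $\theta$. A type $t$ can imitate a type $\theta>t$, switching to the zero signal whenever the prescribed signal would cost him more than $1$. In every realization he obtains at least $\theta$'s payoff minus $\omega(\theta-t)$. So $U_i$ is continuous, and for all $t$,
\[
\sup U_i\le U_i(t)+\omega(\hi-t)\le\QE(t)+\omega(\hi-t).
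\]
Since $\QE(t)\to0$ for each $t<\hi$, we get $\varepsilon_n:=\max_i\sup U_i\to0$.

Fix $T>0$. The types in the top $T/n$ quantile contribute at most $T\varepsilon_n$ to total utility. The other types contribute at most the expected number of items they receive, which is $\E(k-\mathrm{Bin}(n,T/n))^+$. The limit superior of total utility is therefore at most $\E(k-\mathrm{Poisson}(T))^+$. This tends to zero as $T\to\infty$.

(ii) Let $\kappa$ be the minimum of $\int_t^{t+\beta}(h(\theta)-h(t))\dd F(\theta)$ over $t\in[\lo,\hi-\beta]$, with $\kappa=\infty$ if this range is empty. By compactness $\kappa>0$, and $\kappa$ does not depend on $n$. If some type exerts effort, Corollary~\ref{cor:structure}(c) gives a $t$ with $U\ge h-h(t)$ on $[t,t+\beta]$. Hence $k/n\ge\E U\ge\kappa$, which fails for $n>k/\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quad}]
Let $e=(s-\theta)^+$ for the possibly random signal $s$ of type $\theta$, so that $\E e^2=Q(\theta)-U(\theta)\le1$. Imitation by type $\theta-\delta$ gives
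\[
0\le U(\theta)-U(\theta-\delta)\le\E[(e+\delta)^2-e^2]\le2\delta\sqrt{Q(\theta)-U(\theta)}+\delta^2 .
\]
Subdividing intervals shows that $U$ is $2$-Lipschitz. Moreover $U'=0$ a.e.\ on $\{Q=U\}$.

By hypothesis, $Q=U$ a.e.\ on $\{U>\QE\}$. So $U$ is constant on every interval on which it exceeds $\QE$. Since $\QE(\theta)=\theta^{n-1}$ is increasing, it follows that $U\le\max\{U(0),\QE\}$.

Put $p=nU(0)\in[0,1]$ and $\rho=2(\log n)/n$. Use the last bound below $1-\rho$ and the Lipschitz bound above it. This gives
\[
n\E U\le p+n(1-\rho)^{n-1}+2n\rho^2=p+o(1).
\]
Since $Q\ge U(0)$, we also have $n\E[\theta Q]\le1-n\E[(1-\theta)Q]\le1-p/2$. Thus
\[
\Obj\le1-p/2+\beta p+o(1)\le\max\{1,\tfrac12+\beta\}+o(1),
\]
uniformly over these mechanisms. The limit of the optimal payoff is given by Theorem~\ref{thm:large}(i).
\end{proof}

\end{document}
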